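\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\title{Robust Contracts with Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the robust moral hazard problem in which the parties are risk-averse and the firm can randomise. The firm knows only some of the actions open to a worker with limited liability, and she maximises her worst-case payoff. She optimally draws the contract uniformly from a single path. The path starts at zero pay, and along it the worker's utility from each output grows at a rate equal to the firm's payoff from that output. This lottery is essentially unique. When only the worker is risk-averse, its contracts are neither linear nor affine in utilities: they give him a \emph{share that rises with output}. We also find the best lottery over $k$ contracts for every $k$.
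\end{abstract}

\noindent Incentive pay exposes workers to risk, and the cost of that risk is the classical reason why moral hazard matters \citep{holmstrom}. The classical solution, however, requires the firm to know everything the worker could do. \citet{carroll} dropped this requirement. His firm knows some of the worker's actions and ranks contracts by the payoff they guarantee, whatever the other actions are. The best deterministic contract is then linear under risk neutrality. In general it is \emph{utility-affine}: the worker's utility is an affine function of the firm's. But deterministic contracts are not optimal, since randomising raises the guarantee \citep{kambhampati}. The optimal lottery is known when both parties are risk-neutral \citep{pengtang,kpttv}. To our knowledge, the problem is open as soon as either party is not. What, then, should the firm offer to a risk-averse worker?

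Under risk neutrality, the optimal lottery mixes over the same class of contracts that solves the deterministic problem. One might therefore expect a lottery over utility-affine contracts to be optimal in general. We show that this is false.

Our model has a firm (she) and a worker (he), each with a concave utility of money. The firm commits to a lottery over contracts that pay non-negative wages. The worker sees the contract drawn and takes a hidden action. The firm evaluates the lottery by its lowest expected payoff over all technologies that contain the actions she knows.

Our main result gives an optimal lottery and its guarantee in closed form (Theorem~\ref{thm:main}). Start from the contract that pays nothing. At each output, raise the worker's utility at a speed equal to the firm's current payoff from that output. This traces a path of contracts, which depends only on the two utility functions. The firm should draw uniformly from an initial segment of the path. The actions she knows determine only the length of that segment.

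The difficulty is to rule out all other lotteries on an infinite-dimensional space of contracts. We use the method that \citet{dg} develop for the regulation of labour contracts. They look for a class of policies and a class of technologies that best respond to each other. Their technologies are chains of binary actions, with costs chosen so that the firm earns the same profit from every action in the chain. Under risk aversion, we obtain the right chains by destroying the output of a known action with a probability that \emph{depends on that output}. These chains hold every contract, on or off the path, to the value of our lottery.

Two further results describe the solution. Under strict risk aversion and a mild condition on the known actions, every optimal lottery agrees with ours on the outputs that the relevant known action can produce (Theorem~\ref{thm:unique}). Linear and utility-affine contracts are then typically never offered (Corollary~\ref{cor:shape}). We also solve the problem of a firm that can use at most $k$ contracts (Theorem~\ref{thm:finite}). She follows the same path in $k$ discrete steps. One step gives Carroll's contract, and the loss relative to unrestricted lotteries is at most of order $1/k$. For $1<k<\infty$, we know of no earlier solution even under risk neutrality.

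Section~\ref{sec:knowledge} considers a firm that knows more, or can learn more, about the technology, and extends the solution to non-concave utilities. All proofs are in the appendices.

\paragraph{Related literature.} Worst-case analyses of moral hazard have mostly served to explain linear contracts \citep{chassang,carroll,drt,daitoikka,waltoncarroll,zuo}. \citet{carroll} also treats risk aversion, and \citet{rosenthal} studies a firm that does not know the worker's attitude to risk. Both consider deterministic contracts.

The closest work is that of \citet{pengtang} and \citet{kpttv}. For risk-neutral parties, they derive the optimal lottery over linear contracts and a matching worst-case technology. The case of Theorem~\ref{thm:main} with linear utilities is theirs, as is the observation that screening is then useless. Our bound on the guarantee adapts their envelope argument. The new elements are the path of non-linear contracts, the technology that certifies it, and Theorems~\ref{thm:unique} and~\ref{thm:finite}.

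Equal-profit binary technologies appear in \citet{garrett} as well as in \citet{dg}. Our output-dependent weights solve the adjoint equation of the path, and we use concavity as in the sufficiency theorem of \citet{mangasarian}. The proof of Theorem~\ref{thm:finite} uses the shortest-path description of incentive constraints of \citet{rochet}. Its last step is a non-linear relative of the fact that the least variable phase-type distribution is Erlang \citep{aldousshepp}.

\section{Model}\label{sec:model}

\paragraph{Technologies.} Output lies in a compact set $Y\subset\mathbb{R}_+$ that contains $0$, and $\bar y=\max Y$. An \emph{action} is a pair $(e,F)$ of an effort cost $e\ge 0$ and a distribution $F\in\Delta(Y)$. We give $\Delta(Y)$ the weak topology. A \emph{technology} is a non-empty compact set of actions. The firm knows a technology $\A_0$, and knows only that the true technology $\A$ contains it.

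\begin{example}[Dilution]\label{ex:dilution}
Let $\lambda\colon Y\to[0,1]$ be continuous. The \emph{dilution} of $F$ by $\lambda$ draws $y$ from $F$, keeps it with probability $\lambda(y)$, and otherwise replaces it by $0$:
\[
F^\lambda(dy)=\lambda(y)F(dy)+(1-\E_F[\lambda])\,\delta_0(dy).
\]
The dilutions of $\delta_{\bar y}$ are the binary distributions of \citet{dg}.
\end{example}

\paragraph{Contracts and lotteries.} A \emph{contract} is a continuous function $w\colon Y\to\mathbb{R}_+$. A \emph{lottery} is a Borel probability measure $p$ on the set of contracts, endowed with the supremum norm.

\paragraph{Timing.}
\begin{enumerate}
\item The firm chooses a lottery $p$.
\item Nature chooses a technology $\A\supset\A_0$.
\item A contract is drawn from $p$ and shown to the worker.
\item The worker chooses an action in $\A$. Output is realised and the wage is paid.
\end{enumerate}

\paragraph{Payoffs.} The worker receives $u(w(y))-e$ and the firm receives $g(y-w(y))$. The functions $u\colon\mathbb{R}_+\to\mathbb{R}$ and $g\colon\mathbb{R}\to\mathbb{R}$ are continuous, strictly increasing and concave, with $u(0)=g(0)=0$. We assume that $g$ is continuously differentiable, and that $u$ is so on $(0,\infty)$. We allow $u'(0)=\infty$.

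We identify a contract with its utility schedule $v=u\circ w$. Let $h=u^{-1}$, and let
\[
\phi(y,x)=g\big(y-h(x)\big)
\]
be the firm's payoff when output is $y$ and the wage is worth $x\ge0$ to the worker. This function is strictly decreasing and concave in $x$. Its partial derivative $\phi_x$ is jointly continuous, and is negative when $x>0$. For a contract $v$, we write $\phi(v)$ and $\phi_x(v)$ for the functions $y\mapsto\phi(y,v(y))$ and $y\mapsto\phi_x(y,v(y))$.

The worker's \emph{rent} is
\[
U(v,\A)=\max_{(e,F)\in\A}\ \E_F[v]-e,
\]
and we put $U_0(v)=U(v,\A_0)$. The firm's payoff $\Pi(v,\A)$ is the minimum of $\E_F[\phi(v)]$ over the worker's best responses.\footnote{Ties are thus broken against the firm. Theorem~\ref{thm:main} holds under any tie-breaking rule. The function $\Pi(\cdot,\A)$ is lower semicontinuous and at most $g(\bar y)$, so its expectation under any lottery is well defined.}

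\paragraph{Firm's objective.} The \emph{guarantee} of a lottery is
\[
G(p)=\inf_{\A\supset\A_0}\int\Pi(v,\A)\,dp(v).
\]
A lottery is \emph{optimal} if it maximises $G$. Two assumptions exclude degenerate cases. First, some known action is worth buying: $\E_F[u(y)]>e$ for some $(e,F)\in\A_0$. Second, known production is costly: if $(0,F)\in\A_0$, then $F=\delta_0$. We call $(0,\delta_0)$ the \emph{idle} action.

\section{Optimal Contracts}\label{sec:optimal}

\subsection{Main Result}

Define the \emph{path} of contracts $(v_t)_{t\ge0}$ by solving, for each output $y$,
\begin{equation}\label{eq:path}
\partial_t v_t(y)=\phi\big(y,v_t(y)\big),\qquad v_0(y)=0.
\end{equation}
The corresponding wages $w_t=h\circ v_t$ satisfy $w_t(0)=0$ and, for $y>0$,
\begin{equation}\label{eq:wage}
\int_0^{w_t(y)}\frac{u'(x)}{g(y-x)}\,dx=t.
\end{equation}
As $t$ grows, the wage $w_t(y)$ rises from $0$ towards $y$.

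\begin{theorem}\label{thm:main}
Let
\begin{equation}\label{eq:value}
V^\star=\max_{T>0,\ (e,F)\in\A_0}\ \frac{\E_F[v_T]-e}{T},
\end{equation}
and let $T^\star$ and $(e^\star,F^\star)$ attain the maximum. Let $p^\star$ be the lottery that draws $t$ uniformly from $[0,T^\star]$ and offers $w_t$.
\begin{enumerate}[(i)]
\item There is a technology $\A^\star\supset\A_0$ under which no contract gives the firm more than $V^\star$, whichever best response the worker takes.
\item The lottery $p^\star$ guarantees $V^\star$, and is therefore optimal.
\end{enumerate}
\end{theorem}

The ratio in \eqref{eq:value} expresses the firm's trade-off. Its numerator is the rent that a known action secures for the worker at the end of the segment. Its denominator is the length of the segment. A longer segment ensures a larger rent, which must come from productive actions, but it also contains contracts that leave the firm less.

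\begin{example}\label{ex:closed}
Let the firm be risk-neutral, so that $g(x)=x$.
\begin{enumerate}[(a)]
\item If $u(w)=w$, then $w_t(y)=(1-\exp(-t))\,y$. This is the lottery of \citet{pengtang} and \citet{kpttv}.
\item If $u(w)=\sqrt w$, then $w_t(y)=y\tanh^2(t\sqrt y)$.
\item If $u(w)=\ln(1+w)$, then $w_t(y)=y(1-q)/(1+yq)$, where $q=\exp(-(1+y)t)$.
\end{enumerate}
\end{example}

\subsection{Proof Sketch}

We pair lotteries on the path with chains of dilutions. The first class secures $V^\star$ against every technology, and the second holds every contract to $V^\star$.

\paragraph{Step 1: Along the path, profit is the growth rate of the rent.} Fix any technology. By the envelope theorem \citep{milgromsegal}, the derivative of the rent along the path is the expectation of $\partial_tv_t$ under the action chosen. By \eqref{eq:path}, this is the firm's payoff. Her average payoff on $[0,T]$ thus equals the increase in the rent divided by $T$. The rent is at most $0$ at the start and at least $U_0(v_T)$ at the end. This proves (ii).

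\paragraph{Step 2: Equal-profit chains.} To make this bound tight, Nature should keep the firm's payoff constant, at some level $\pi$, along the path. With binary actions of mean $i$ and risk-neutral parties, this requires costs that solve
\begin{equation}\label{eq:dg}
\frac{de}{di}=1-\frac{\pi}{i},
\end{equation}
the equation used by \citet{dg}. The same costs work for dilutions of any distribution by constant weights. Under risk aversion, constant weights no longer support the path. All positive outputs would carry the same information about effort, so a risk-neutral firm would do better by paying the same wage for all of them.

We instead dilute a known action $(e,F)$ by the weights
\begin{equation}\label{eq:weights}
\lambda_s(y)=\exp\left(\int_s^T\phi_x\big(y,v_r(y)\big)\,dr\right),\qquad s\in[0,T].
\end{equation}
These weights keep $\lambda_s\phi(v_s)$ constant in $s$ at every output. Hence the firm earns the same payoff $\pi$ whenever the worker answers $v_s$ with the dilution $F_s=F^{\lambda_s}$. We choose the costs $e_s$ so that he does. With linear utilities, these costs solve \eqref{eq:dg}.

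\paragraph{Step 3: No gain off the path.} Offer an arbitrary contract $v$. Concavity of $\phi$ gives the key inequality
\[
\E_{F_s}[\phi(v)]\ \le\ \pi-\frac{d}{ds}\big(\E_{F_s}[v]-e_s\big).
\]
If the worker chooses $s>0$, he does not gain by moving down the chain, so the derivative is non-negative and the firm earns at most $\pi$. The bottom action $s=0$ yields at most $\pi$ even at zero pay. Attaching a chain with $\pi=V^\star$ to every known action that could yield more proves (i).

For a risk-neutral firm, \eqref{eq:weights} says that $1/u'(w_s(y))=\partial_s\ln\lambda_s(y)$. This is the optimality condition of \citet{holmstrom} with a slack participation constraint. Nature chooses the likelihood ratios so that all the contracts in the firm's lottery solve the same classical problem.

\subsection{Characteristics of optimal lotteries}

The firm has almost no freedom to depart from $p^\star$.

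\begin{theorem}\label{thm:unique}
Suppose that $u$ or $g$ is strictly concave, that $\A_0$ is finite, and that only one known action $(e^\star,F^\star)$ attains the maximum in \eqref{eq:value}. Then $T^\star$ is unique. Under any optimal lottery, the contract offered almost surely coincides with $w_t$ on $\{0\}\cup\operatorname{supp}F^\star$, where $t$ is uniformly distributed on $[0,T^\star]$. In particular, if $F^\star$ has full support, $p^\star$ is the only optimal lottery.
\end{theorem}

\paragraph{Proof intuition.} Under strict concavity, the inequality of Step~3 is strict for contracts off the path. If $t$ is not uniform, Nature bends the costs along the chain so that the firm earns less from the contracts she offers most often.

\medskip
Call a contract \emph{utility-affine} if $u(w(y))=a\,g(y-w(y))+b$ for some constants $a$ and $b$.

\begin{corollary}\label{cor:shape}
Let $g(x)=x$ and let $u$ be strictly concave.
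\begin{enumerate}[(i)]
\item For every $t>0$, the worker's share $w_t(y)/y$ and the ratio $u(w_t(y))/(y-w_t(y))$ are strictly increasing in $y>0$.
\item Under the hypotheses of Theorem~\ref{thm:unique}, if the support of $F^\star$ contains two positive outputs, then every optimal lottery gives probability zero to linear contracts and to utility-affine contracts.
\end{enumerate}
\end{corollary}

Risk aversion thus makes pay progressive. The path raises the worker's utility in proportion to the firm's profit, and utility is more expensive to deliver where wages are already high. The firm's share therefore shrinks fastest at high outputs. In Example~\ref{ex:closed}(b), her profit $y/\cosh^2(t\sqrt y)$ eventually declines to zero as output grows. This resembles a smoothed version of the live-or-die contract of \citet{innes}.

\subsection{Lotteries over few contracts}

Suppose that the firm can use at most $k$ contracts. Given times $0=\tau_0\le\tau_1\le\dots\le\tau_k$ with $\tau_k>0$, define the contracts $z_1,\dots,z_k$ output by output:
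\begin{equation}\label{eq:euler}
z_0=0,\qquad z_j=z_{j-1}+(\tau_j-\tau_{j-1})\,\phi(z_j).
\end{equation}
This is the implicit Euler scheme for \eqref{eq:path}.

\begin{theorem}\label{thm:finite}
Let $V_k=\max_{\tau}U_0(z_k)/\tau_k$.
\begin{enumerate}[(i)]
\item No lottery over at most $k$ contracts guarantees more than $V_k$.
\item For a maximising $\tau$, the lottery that offers $z_j$ with probability $(\tau_j-\tau_{j-1})/\tau_k$ guarantees $V_k$.
\item $V^\star-\E_{F^\star}[g(y)]/k\le V_k\le V^\star$.
\end{enumerate}
\end{theorem}

For $k=1$, equation \eqref{eq:euler} reads $u(w(y))=\tau_1g(y-w(y))$, a utility-affine contract as in \citet{carroll}. Only the first contract has this form in general. Each later contract aligns the firm's payoff with the worker's \emph{gain over the preceding contract}.

With linear utilities, $z_k(y)=y-y\prod_j(1+\tau_j-\tau_{j-1})^{-1}$, so equal steps are best. The firm then mixes uniformly over the $k$ slopes $1-(1+\kappa)^{-j}$, for a maximising $\kappa$ in
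\[
V_k=\max_{\kappa>0,\ (e,F)\in\A_0}\ \frac{\big(1-(1+\kappa)^{-k}\big)\E_F[y]-e}{k\kappa}.
\]

The gain from randomising can be substantial under risk aversion too. Let $u(w)=\sqrt w$ and $g(x)=x$, and let the only known action produce one unit at cost $1/2$. Then $V_1=\max_{0<z<1}(z-\frac12)(1-z^2)/z\approx0.147$, whereas $V^\star=\max_{T>0}(\tanh T-\frac12)/T\approx0.279$.

\section{Additional Knowledge and Other Preferences}\label{sec:knowledge}

\subsection{Ordered technologies}

Classical models often assume the monotone likelihood ratio property (MLRP): the likelihood ratio of a costlier action to a cheaper one is non-decreasing in output. The worst case need not violate this assumption.

\begin{proposition}\label{prop:mlrp}
Let $g(x)=x$ and let $\A_0$ consist of one action. If the firm knows that the technology satisfies MLRP, then $p^\star$ remains optimal and its guarantee remains $V^\star$.
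\end{proposition}

\subsection{Screening and experimentation}

Theorem~\ref{thm:main}(i) provides a single technology that caps every contract. A firm that faced $\A^\star$ would thus earn no more than $V^\star$ even if she knew it. Consequently, she cannot raise her guarantee by letting the worker choose from a menu of lotteries. Nor can she raise her guarantee per worker by experimenting on a sequence of short-lived workers who share one technology, as in \citet{liu}, whatever the horizon and whatever she observes. Drawing from $p^\star$ in every period is optimal.

\subsection{Other attitudes to risk}

Concavity makes the worst-case technology explicit, but the solution does not depend on it.

\begin{proposition}\label{prop:general}
Assume only that $u$ and $g$ are continuous and strictly increasing, with $u(0)=g(0)=0$, and keep the two assumptions on $\A_0$. Then Theorem~\ref{thm:finite} still holds, and the lottery $p^\star$ defined by \eqref{eq:path} and \eqref{eq:value} is still optimal, with guarantee $V^\star$.
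\end{proposition}

\section{Concluding Remarks}

A firm that fears unknown actions ties her payoff to the worker's. With one contract, she ties it to the level of his utility. With a lottery, she ties it to the rate at which his utility grows from one contract to the next. Both principles lead to linear contracts under risk neutrality. Under risk aversion they differ, and the second is the optimal one.

Our analysis uses the wage floor, at the bottom of each chain, and assumes that the worker's utility function is known. We do not solve the problem with a binding reservation utility, or with a requirement that the firm's profit increase with output. Teams of risk-averse workers also remain open.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We first check that the objects in the theorems are well defined. This step uses only the continuity and strict monotonicity of $u$ and $g$.

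\begin{lemma}\label{lem:basic}
Equations \eqref{eq:path} and \eqref{eq:euler} have unique solutions, jointly continuous in output and time. They are non-decreasing in $t$ and $j$, with
\[
v_t(y)\le\min\{t\,g(y),u(y)\},\qquad z_k(y)\le\min\{\tau_k\,g(y),u(y)\}.
\]
As $t\to\infty$, $\phi(v_t)$ decreases to $0$ uniformly. The maxima defining $V^\star$ and $V_k$ are attained and positive.
\end{lemma}

\begin{proof}
The function $\phi(y,\cdot)$ is continuous and strictly decreasing. It equals $g(y)$ at $0$ and vanishes at $u(y)$. A solution of \eqref{eq:path} is obtained by inverting $x\mapsto\int_0^x d\xi/\phi(y,\xi)$, and staying at $u(y)$ if that value is reached. It increases to $u(y)$, at speed at most $g(y)$. Since $\phi(y,\cdot)$ is decreasing, the solution is unique, and
\[
|v_t(y)-v_t(y')|\le t\max_{0\le x\le u(\bar y)}|\phi(y,x)-\phi(y',x)|.
\]
This gives joint continuity. Dini's theorem gives uniform convergence of $\phi(v_t)$.

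For $\kappa\ge0$, the function $x\mapsto x-\kappa\phi(y,x)$ is continuous and strictly increasing. If $z_{j-1}(y)\le u(y)$, it is at most $z_{j-1}(y)$ at $x=z_{j-1}(y)$, and equals $u(y)$ at $x=u(y)$. So \eqref{eq:euler} has a unique solution, which lies in $[z_{j-1}(y),u(y)]$ and varies continuously. The bound $z_k\le\tau_kg$ follows from $\phi(z_j)\le g$.

Both $v_T$ and $z_1$ tend to $u(y)$ as $T$ and $\tau_1$ grow. Since some known action is worth buying, the two suprema are positive. If a contract $v$ satisfies $v\le\min\{Tg,u\}$, then
\[
\frac{U_0(v)}{T}\le\min\left\{\frac{u(\bar y)}{T},\ \max_{(e,F)\in\A_0}\Big(\E_F[g(y)]-\frac eT\Big)\right\}.
\]
The first term vanishes as $T\to\infty$. The second has non-positive upper limit as $T\to0$. Otherwise, a sequence of maximisers would converge to a known action with zero cost and $\E_F[g(y)]>0$, which we have excluded. Both maximisations can thus be restricted to compact sets.
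\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let $(e,F)$ be an action, and let $\pi>0$ and $T\ge0$ satisfy
\begin{equation}\label{eq:chaincond}
\E_F[\phi(v_T)]=\pi,\qquad \E_F[v_T]-e\le\pi T.
\end{equation}
The \emph{chain} of $(e,F)$ at level $\pi$ is the family $(e_s,F_s)_{s\in[0,T]}$, where $\lambda_s$ is given by \eqref{eq:weights} and
\[
F_s=F^{\lambda_s},\qquad e_s=e+\pi(T-s)-\E_F[v_T-\lambda_sv_s].
\]
A dot denotes a derivative with respect to $s$.

\begin{lemma}\label{lem:chain}
The chain consists of actions, ends at $(e_T,F_T)=(e,F)$, and has $\dot e_s=\E_F[\dot\lambda_sv_s]\ge0$. For any contract $v$, let $\ell(s)=\E_{F_s}[v]-e_s$. Then
\begin{equation}\label{eq:key}
\E_{F_s}[\phi(v)]=\pi-\dot\ell(s)-\Delta_s,
\end{equation}
where $\Delta_s$ is the sum of the three non-negative terms
\begin{equation}\label{eq:delta}
\E_F\Big[\lambda_s\big(\phi(v_s)+\phi_x(v_s)(v-v_s)-\phi(v)\big)\Big],\quad
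v(0)\,\E_F[\dot\lambda_s],\quad
-(1-\E_F[\lambda_s])\,\phi(0,v(0)).
\end{equation}
Moreover, $\E_{F_0}[\phi(v)]\le\pi$. Hence any action that is optimal for the worker within the chain gives the firm at most $\pi$.
\end{lemma}

\begin{proof}
Since $\phi_x\le0$, we have $0<\lambda_s\le1$ and $\dot\lambda_s=-\phi_x(v_s)\lambda_s\ge0$. All the derivatives below are jointly continuous on a compact set, so we may differentiate under the expectation.

By \eqref{eq:path}, the derivative of $\phi(v_s)$ is $\phi_x(v_s)\phi(v_s)$. So $\lambda_s\phi(v_s)$ does not depend on $s$. As $\lambda_T=1$,
\begin{equation}\label{eq:equalprofit}
\E_F[\lambda_s\phi(v_s)]=\pi\qquad\text{for all }s\in[0,T].
\end{equation}
Therefore
\[
\dot e_s=-\pi+\E_F[\dot\lambda_sv_s+\lambda_s\phi(v_s)]=\E_F[\dot\lambda_sv_s]\ge0.
\]
By \eqref{eq:chaincond}, $e_0=e+\pi T-\E_F[v_T]\ge0$, so all costs are non-negative. Clearly $(e_T,F_T)=(e,F)$.

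Next, $\ell(s)=v(0)+\E_F[\lambda_s(v-v(0))]-e_s$. Thus
\[
\dot\ell(s)=\E_F\big[\dot\lambda_s(v-v(0)-v_s)\big]
=-\E_F\big[\lambda_s\phi_x(v_s)(v-v_s)\big]-v(0)\,\E_F[\dot\lambda_s].
\]
The firm's payoff from action $s$ is
\begin{equation}\label{eq:profit}
\E_{F_s}[\phi(v)]=\E_F[\lambda_s\phi(v)]+(1-\E_F[\lambda_s])\,\phi(0,v(0)).
\end{equation}
Subtracting the last two displays from \eqref{eq:equalprofit} gives \eqref{eq:key}. The first term in \eqref{eq:delta} is non-negative by concavity. The other two are non-negative because $v(0)\ge0$, and so $\phi(0,v(0))\le0$.

Since $v\ge0=v_0$, equations \eqref{eq:profit} and \eqref{eq:equalprofit} give $\E_{F_0}[\phi(v)]\le\E_F[\lambda_0\phi(v_0)]=\pi$. Finally, if $s>0$ maximises $\ell$ on $[0,T]$, then $\dot\ell(s)\ge0$, and \eqref{eq:key} bounds the firm's payoff by $\pi$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\K$ be a technology and let $\pi>0$ satisfy $\E_F[v_t]-e\le\pi t$ for all $(e,F)\in\K$ and $t\ge0$. There is a technology $\K^\pi\supset\K$ in which every best response to every contract gives the firm at most $\pi$.
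\end{lemma}

\begin{proof}
Let $Z$ be the set of triples $((e,F),s,T)$ with $(e,F)\in\K$, $0\le s\le T$ and $\E_F[\phi(v_T)]=\pi$. This set is closed. It is compact because $\phi(v_T)\to0$ uniformly. Each triple satisfies \eqref{eq:chaincond} and so defines an action $(e_s,F_s)$. This action depends continuously on the triple, since $v_s$ and $\lambda_s$ are jointly continuous in $(s,T,y)$. Let $\K^\pi$ be the union of $\K$ and all these actions. It is compact.

An action in $\K$ with $\E_F[g(y)]<\pi$ gives the firm less than $\pi$ under any contract. For any other action in $\K$, the intermediate value theorem provides $T$ with $\E_F[\phi(v_T)]=\pi$, so the action is the top of a chain contained in $\K^\pi$. A best response that belongs to a chain is optimal within that chain, and Lemma~\ref{lem:chain} applies.
\end{proof}

By \eqref{eq:value}, Lemma~\ref{lem:closure} applies with $\K=\A_0$ and $\pi=V^\star$. This proves (i).\qed

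\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Fix $\A\supset\A_0$ and let $R(t)=U(v_t,\A)$. This function is Lipschitz with constant $g(\bar y)$. Let $t>0$ be a point where $R$ is differentiable, and let $(e,F)$ be any best response to $v_t$. The differentiable function $s\mapsto\E_F[v_s]-e$ lies below $R$ and touches it at $t$. Hence $R'(t)=\E_F[\phi(v_t)]$. Since costs are non-negative, $R(0)\le0$. Therefore
\[
\frac1{T^\star}\int_0^{T^\star}\Pi(v_t,\A)\,dt=\frac{R(T^\star)-R(0)}{T^\star}\ge\frac{U_0(v_{T^\star})}{T^\star}=V^\star.
\]
Together with (i), this shows that $p^\star$ is optimal.\qed

\section{Proof of Theorem~\ref{thm:unique}}

Under the hypotheses, $\phi(y,\cdot)$ is strictly concave. Since $V^\star>0$, we have $F^\star\neq\delta_0$. For $y>0$, the speed $\phi(y,v_t(y))=g(y)\exp\big(\int_0^t\phi_x(y,v_r(y))\,dr\big)$ is positive and strictly decreasing in $t$. So $t\mapsto\E_{F^\star}[v_t]-e^\star-V^\star t$ is strictly concave, with maximum $0$ at $T^\star$. It follows that $T^\star$ is unique and that $\E_{F^\star}[\phi(v_{T^\star})]=V^\star$.

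Let $\mathcal C=\{(e_s,F_s)\}_{s\in[0,T^\star]}$ be the chain of $(e^\star,F^\star)$ at level $V^\star$. It has $e_0=0$. For $s>0$, it has $\E_{F^\star}[\dot\lambda_s]>0$ and $\dot e_s>0$, because $\phi_x(y,x)<0$ when $x>0$.

Let $\K$ consist of the other known actions and the idle action. For each of these finitely many actions, $\sup_{t>0}(\E_F[v_t]-e)/t<V^\star$, since a positive supremum is attained, as in Lemma~\ref{lem:basic}. Choose $V'\in(0,V^\star)$ above all these suprema, and let $\B=\K^{V'}$ be given by Lemma~\ref{lem:closure}. In any technology that contains $\B$, a best response that lies in $\B$ gives the firm at most $V'$.

Let $p$ be an optimal lottery.

\paragraph{Step 1: The contracts lie on the path.} Under $\B\cup\mathcal C$, every best response to every contract gives at most $V^\star$. Since $G(p)=V^\star$, for $p$-almost every $v$ all best responses give exactly $V^\star$. Fix such a $v$. None of its best responses lies in $\B$. Let $(e_s,F_s)$ be one of them.

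Suppose that $s=0$. Then equality holds in $\E_{F_0}[\phi(v)]\le V^\star$. Since $\lambda_0>0$ and $\E_{F^\star}[\lambda_0]<1$, equation \eqref{eq:profit} forces $v=0$ on $\{0\}\cup\operatorname{supp}F^\star$. The idle action is then also a best response, a contradiction.

So $s>0$ and $\dot\ell(s)\ge0$, and \eqref{eq:key} forces $\Delta_s=0$. By strict concavity and continuity, the first term in \eqref{eq:delta} vanishes only if $v=v_s$ on $\operatorname{supp}F^\star$. The second vanishes only if $v(0)=0$. For $y>0$, $v_s(y)$ is strictly increasing in $s$. Hence $s=s(v)\in(0,T^\star]$ is determined measurably by $v$, and the best response is unique.

\paragraph{Step 2: The index is uniform.} Let $\eta$ be a continuously differentiable function on $[0,T^\star]$ that vanishes near $0$ and at $T^\star$. For $\varepsilon>0$, let
\[
\A^\varepsilon=\B\cup\{(e_s+\varepsilon\eta(s),F_s):s\in[0,T^\star]\}.
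\]
Since $e_s>0$ for $s>0$, this is a technology when $\varepsilon$ is small. It contains $\A_0$.

Suppose that the worker chooses the perturbed action with index $\sigma$. If $\sigma>0$, then $\dot\ell(\sigma)\ge\varepsilon\eta'(\sigma)$, and by \eqref{eq:key} the firm earns at most $V^\star-\varepsilon\eta'(\sigma)$. The same bound holds for $\sigma=0$, because $\eta'(0)=0$. Best responses in $\B$ give at most $V'$. So $(\Pi(v,\A^\varepsilon)-V^\star)/\varepsilon\le\|\eta'\|_\infty$ for every $v$.

For $v$ as in Step~1, the unperturbed best response is unique and lies outside the compact set $\B$. As $\varepsilon\to0$, the best responses in $\A^\varepsilon$ therefore eventually lie outside $\B$, and their indices converge to $s(v)$. The optimality of $p$ and Fatou's lemma give
\[
0\le\limsup_{\varepsilon\to0}\int\frac{\Pi(v,\A^\varepsilon)-V^\star}{\varepsilon}\,dp(v)\le-\int\eta'(s(v))\,dp(v).
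\]
The same holds for $-\eta$, so the last integral is zero. Thus the law of $s(v)$ annihilates every continuous function that vanishes near $0$ and has zero integral over $[0,T^\star]$. This law is therefore a multiple of Lebesgue measure on $(0,T^\star]$, and so it is uniform.\qed

\section{Proof of Theorem~\ref{thm:finite}}

We use the following case of the minimax theorem of \citet{sion}. Let $X$ and $Z$ be convex subsets of topological vector spaces, with $X$ compact. If $L\colon X\times Z\to\mathbb{R}$ is affine and continuous in each argument, then $\min_X\sup_ZL=\sup_Z\min_XL$.

\subsection{Proof of Theorem~\ref{thm:finite}(i)}

Consider contracts $x_1,\dots,x_k$, written as utility schedules, with probabilities $p_1,\dots,p_k>0$. Repetitions are allowed. Put $x_0=0$.

\paragraph{Step 1: Nature's problem.} Given $F_1,\dots,F_k\in\Delta(Y)$, form a directed graph on $\{0,\dots,k\}$. For $j\ge1$ and $i\ne j$, it has an edge $i\to j$ of length $L_{ij}=\E_{F_j}[x_j-x_i]$. Call $(F_j)$ \emph{feasible} if
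\begin{enumerate}[(a)]
\item every simple cycle has non-negative length, and
\item for each $j\ge1$, every simple path from $0$ to $j$ has length at least $U_0(x_j)$.
\end{enumerate}
Suppose that $(F_j)$ is feasible, and let $R_j$ be the shortest distance from $0$ to $j$, with $R_0=0$. Then $R_j\ge U_0(x_j)$ for $j\ge1$, and $R_j\le R_i+L_{ij}$. Put $e_j=\E_{F_j}[x_j]-R_j=L_{0j}-R_j\ge0$. Under contract $x_i$, action $(e_j,F_j)$ gives the worker $R_j-L_{ij}\le R_i$, while $(e_i,F_i)$ gives him $R_i$. So $(e_i,F_i)$ is a best response to $x_i$ in $\A_0\cup\{(e_j,F_j)\}_j$. It therefore suffices to find a feasible $(F_j)$ with
\begin{equation}\label{eq:goal}
\sum_jp_j\,\E_{F_j}[\phi(x_j)]\le V_k.
\end{equation}

\paragraph{Step 2: Duality.} Conditions (a) and (b) are finitely many continuous affine inequalities on the compact convex set $\Delta(Y)^k$. Attach a non-negative multiplier to each. Let $f_{ij}$ be the sum of the multipliers of the cycles and paths that use the edge $i\to j$, with $f_{jj}=0$. Let $\nu_j$ be the sum of the multipliers of the paths that end at $j$. Then
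\begin{equation}\label{eq:conservation}
\sum_{i\ge0}f_{ij}=\sum_{l\ge1}f_{jl}+\nu_j\qquad\text{for all }j\ge1.
\end{equation}
The Lagrangian is $\sum_jp_j\E_{F_j}[\phi(x_j)]-\sum_{i,j}f_{ij}L_{ij}+\sum_j\nu_jU_0(x_j)$. Its minimum over $\Delta(Y)^k$ is
\[
D=\sum_jb_j+\sum_j\nu_jU_0(x_j),\qquad
b_j=\min_{y\in Y}\Big\{p_j\phi(y,x_j(y))-\sum_{i\ge0}f_{ij}\big(x_j(y)-x_i(y)\big)\Big\}.
\]
By the minimax theorem, a feasible $(F_j)$ satisfying \eqref{eq:goal} exists if $D\le V_k$ for all multipliers. Since $D$ is continuous in the multipliers, we may assume that they are all positive. In particular, $f_{0j}>0$ for every $j$.

\paragraph{Step 3: Assigning a time to each contract.} For $a\in\mathbb{R}^k$, with the convention $a_0=0$, define
\[
(Ma)_j=\sum_{i\ge0}f_{ij}(a_j-a_i).
\]
If $a_j$ is the largest coordinate of $a$ and is positive, then $(Ma)_j\ge f_{0j}a_j>0$. So $Ma\le0$ implies $a\le0$, and the linear map $M$ is invertible. By \eqref{eq:conservation}, $\sum_j(Ma)_j=\sum_j\nu_ja_j$.

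Let $\tau=M^{-1}p$ and $\beta=-M^{-1}b$. Then $\tau\ge0$. In fact each $\tau_j$ is positive, since $\tau_j=0$ would give $(M\tau)_j\le0$. Moreover,
\begin{equation}\label{eq:D}
\sum_j\nu_j\tau_j=1,\qquad D=\sum_j\nu_j\big(U_0(x_j)-\beta_j\big).
\end{equation}
By the definition of $b_j$, for all $y$ and $j$,
\begin{equation}\label{eq:sub}
\big(M(x(y)-\beta)\big)_j\le p_j\,\phi(y,x_j(y)).
\end{equation}
At $y=0$ the right-hand side is non-positive. Hence $\beta_j\ge x_j(0)\ge0$ for all $j$.

\paragraph{Step 4: Comparison with the Euler scheme.} Relabel the contracts so that $\tau_1\le\dots\le\tau_k$, and let $z_j$ solve \eqref{eq:euler} for these times. The increments $\phi(z_l)$ are non-increasing in $l$. Summing \eqref{eq:euler} between $i$ and $j$ therefore gives
\[
z_j-z_i\ge(\tau_j-\tau_i)\,\phi(z_j)\qquad\text{for all }i\ge0,\ j\ge1,
\]
whether $i$ is smaller or larger than $j$. Multiplying by $f_{ij}$ and summing over $i$,
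\begin{equation}\label{eq:super}
\big(Mz(y)\big)_j\ge p_j\,\phi(y,z_j(y)).
\end{equation}
Fix $y$ and let $d=x(y)-\beta-z(y)$. Suppose that its largest coordinate $d_j$ is positive. Then $(Md)_j>0$. But $x_j(y)>z_j(y)$, because $\beta_j\ge0$. So \eqref{eq:sub} and \eqref{eq:super} give
\[
(Md)_j\le p_j\big(\phi(y,x_j(y))-\phi(y,z_j(y))\big)<0,
\]
a contradiction. Thus $x_j\le z_j+\beta_j$ for all $j$, and $U_0(x_j)-\beta_j\le U_0(z_j)$.

The contract $z_j$ ends a scheme of $j\le k$ steps, which can be padded with steps of length zero. So $U_0(z_j)\le V_k\tau_j$. By \eqref{eq:D}, $D\le V_k$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}(ii) and (iii)}

Fix $\A\supset\A_0$, and let $(e,F)$ be any best response to $z_j$. This action is also available under $z_{j-1}$, so
\[
U(z_j,\A)-U(z_{j-1},\A)\le\E_F[z_j-z_{j-1}]=(\tau_j-\tau_{j-1})\,\E_F[\phi(z_j)].
\]
Summing over $j$ and using $U(z_0,\A)\le0$ gives $\sum_j(\tau_j-\tau_{j-1})\Pi(z_j,\A)\ge U_0(z_k)$. This proves (ii).

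For (iii), let $\kappa_j=\tau_j-\tau_{j-1}$. Fix an output and let $d_j=v_{\tau_j}-z_j$. Since $\phi(v_t)$ is non-increasing in $t$,
\[
\kappa_j\big(\phi(v_{\tau_j})-\phi(z_j)\big)\le d_j-d_{j-1}\le\kappa_j\big(\phi(v_{\tau_{j-1}})-\phi(z_j)\big).
\]
If $d_j<0\le d_{j-1}$, the left inequality fails. So $d_j\ge0$ for all $j$, by induction, and $V_k\le V^\star$. As $d_j\ge0$, we have $\phi(z_j)\ge\phi(v_{\tau_j})$, and the right inequality gives
\[
d_j-d_{j-1}\le\kappa_j\big(\phi(v_{\tau_{j-1}})-\phi(v_{\tau_j})\big).
\]
With equal steps $\kappa_j=T^\star/k$, the sum telescopes to $v_{T^\star}-z_k\le T^\star g(y)/k$. Evaluating $z_k$ at the action $(e^\star,F^\star)$ gives the lower bound on $V_k$.\qed

\section{Omitted Proofs}

\subsection{Proof of Corollary~\ref{cor:shape}}

Here $\phi(y,x)=y-h(x)$, and $h'$ is strictly increasing. By \eqref{eq:wage}, $v_r(y)$ is strictly increasing in $y$ for each $r>0$. Equation \eqref{eq:path} gives
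\[
y-w_t(y)=y\exp\left(-\int_0^th'(v_r(y))\,dr\right),\qquad v_t(y)=\int_0^t\big(y-w_s(y)\big)\,ds.
\]
Therefore
\[
\frac{w_t(y)}{y}=1-\exp\left(-\int_0^th'(v_r(y))\,dr\right),\qquad
\frac{v_t(y)}{y-w_t(y)}=\int_0^t\exp\left(\int_s^th'(v_r(y))\,dr\right)ds.
\]
Both expressions are strictly increasing in $y$, which proves (i).

By Theorem~\ref{thm:unique}, the contract offered almost surely agrees with some $w_t$, with $t>0$, at output $0$ and at two positive outputs. A linear contract has a constant share. A utility-affine contract with $w(0)=0$ has $b=0$, and hence a constant ratio. Both contradict (i).\qed

\subsection{Proof of Proposition~\ref{prop:mlrp}}

Additional knowledge cannot lower the guarantee of $p^\star$. So it suffices to show that the chain $\mathcal C$ of the known action at level $V^\star$, which holds every contract to $V^\star$, satisfies MLRP. As in the proof of Theorem~\ref{thm:unique}, its costs are strictly increasing in $s$. Let $s<s'$. On positive outputs,
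\[
\frac{dF_s}{dF_{s'}}(y)=\exp\left(-\int_s^{s'}h'(v_r(y))\,dr\right).
\]
This ratio is at most $1$ and is non-increasing in $y$. It follows also that $F_s(\{0\})\ge F_{s'}(\{0\})$. So the likelihood ratio of the cheaper action to the costlier one is non-increasing on all of $Y$.\qed

\subsection{Proof of Proposition~\ref{prop:general}}

Lemma~\ref{lem:basic} and the proofs of Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:finite} use neither concavity nor differentiability of $u$ and $g$. So $G(p^\star)\ge V^\star$, and it remains to bound $G(p)$ for an arbitrary lottery $p$.

Fix finitely many contracts $x_1,\dots,x_k$. The feasible profiles $(F_j)$ form a non-empty compact convex set. By \eqref{eq:goal}, for every positive probability vector $(p_j)$, the minimum of $\sum_jp_j\E_{F_j}[\phi(x_j)]$ over this set is at most $V_k\le V^\star$. By continuity, this holds for all probability vectors. The minimax theorem then yields one feasible profile with $\E_{F_j}[\phi(x_j)]\le V^\star$ for every $j$.

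Now form the graph whose nodes are the source $0$ and all contracts. Each of the conditions (a), (b) and $\E_{F_x}[\phi(x)]\le V^\star$ is closed and involves finitely many contracts. We have just shown that any finite collection of them can be satisfied. By Tychonoff's theorem, some assignment $x\mapsto F_x$ satisfies them all.

Let $R_x\ge U_0(x)$ be the infimum of the lengths of paths from $0$ to $x$, and let $e_x=\E_{F_x}[x]-R_x$. As in Step~1 of the proof of Theorem~\ref{thm:finite}(i), $e_x\ge0$. Moreover, under contract $x$ the worker weakly prefers $(e_x,F_x)$ to every known action and to every $(e_{x'},F_{x'})$.

For $N>0$, let $\A^N$ be the union of $\A_0$ and the closure of $\{(e_x,F_x):\|x\|_\infty\le N\}$. Its costs are bounded, so it is a technology. Whenever $\|x\|_\infty\le N$, the action $(e_x,F_x)$ is a best response to $x$ in $\A^N$, and so $\Pi(x,\A^N)\le V^\star$. Hence
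\[
G(p)\le V^\star+g(\bar y)\,p\big(\|x\|_\infty>N\big).
\]
Letting $N\to\infty$ gives $G(p)\le V^\star$.\qed

\end{document}
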